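\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\B}{\mathbf B}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{$q$-Ample Line Bundles Beyond the Big Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
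Brown proved that the $q$-amplitude of a line bundle $L$ can be tested on its augmented base locus. On a variety, that locus is everything unless $L$ is big. We show that it suffices to test the subvarieties on which the moving part of $L$ has small degree. In particular, a uniform version of Brown's reduction to proper subvarieties holds for all pseudoeffective line bundles of positive numerical dimension, and this range is optimal. We determine exactly when Kleiman's criterion for $(n-2)$-amplitude fails for a pseudoeffective line bundle on a smooth $n$-fold, and we answer a question of Brown.
\end{abstract}
\maketitle

\section{Introduction}

A line bundle $L$ on a projective scheme $X$ is \emph{$q$-ample}, in the sense of Totaro \cite{Tot}, if each coherent sheaf $\cF$ satisfies $H^i(X,\cF(mL))=0$ for $i>q$ and $m\gg0$. Over $\C$ this is an open numerical condition \cite{DPS,Tot}, and one would like to test it on subvarieties, as Kleiman's theorem does for $q=0$. A class is \emph{$q$-nef} if its negative is not big on any subvariety of dimension $q+1$. The interior of the $q$-nef cone contains the $q$-ample cone, but Totaro found a threefold on which the inclusion is strict.

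The known restriction theorems require many sections. Sommese \cite{Som} characterized $q$-amplitude for semiample $L$ by the dimensions of the fibers of the associated morphism. K\"uronya \cite{Kur13} showed that $L$ is $q$-ample when its augmented base locus $\B_+(L)$ has dimension at most $q$. Brown \cite[Thm 1.1]{Bro} proved that $L$ is $q$-ample as soon as its restriction to $\B_+(L)$ is, and Matsumura \cite{Mat} proved the analogue for metrics. D'Ambra \cite{DA} derived a Kleiman-type criterion when $\dim\B_+(L)\le q+1$, and extended Sommese's theorem to bundles with small stable base locus.

In this paper we replace bigness by the much weaker requirement that $L$ have a moving part. Fix an ample divisor $H$. For a subvariety $Z$ of dimension $d\ge1$, define the \emph{moving slope}
\[
\mu(L,Z)=\lim_{\delta\to0^+}\ \sup_{\pi,P}\ \frac{P\cdot(\pi^*H)^{d-1}}{H^d\cdot Z}.
\]
Here $\pi:Z'\to Z$ runs over projective birational morphisms of varieties, and $P$ over nef $\Q$-divisors on $Z'$ with $\pi^*(L+\delta H)-P$ pseudoeffective. We put $\sup\emptyset=0$.

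\begin{theorem}\label{main}
Let $L$ be a line bundle on a complex projective scheme $X$, and let $\lambda>0$. Let $\mathcal R$ be the set of subvarieties $Z\subset X$ with $\dim Z>q$ and $\mu(L,Z)<\lambda$. The following are equivalent.
\begin{enumerate}
\item $L$ is $q$-ample.
\item $L$ is $q$-ample on the Zariski closure of $\bigcup_{Z\in\mathcal R}Z$.
\item There is an $\epsilon>0$ such that $L-\epsilon H$ is $q$-ample on every $Z\in\mathcal R$.
\end{enumerate}
\end{theorem}

For small rational $\lambda$, the set $\B_+(L)$ is the stable base locus $\B(L-\lambda H)$. Taking $P=\lambda H$ shows that every $Z\in\mathcal R$ then lies in $\B_+(L)$. So Theorem \ref{main} contains Brown's theorem. It also applies when $\B_+(L)=X$. Write $\kappa_\sigma$ for Nakayama's numerical dimension \cite{Nak}, and $\cd$ for coherent cohomological dimension.

\begin{corollary}\label{psef}
Let $L$ be a pseudoeffective line bundle on a smooth complex projective variety $X$. Suppose that, for some $\epsilon>0$, the class $L-\epsilon H$ is $q$-ample on every proper subvariety.
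\begin{enumerate}
\item If $\kappa_\sigma(L)\ge1$, then $L$ is $q$-ample.
\item If $\kappa_\sigma(L)=0$, so that $L$ is numerically equivalent to the effective $\Q$-divisor $N=N_\sigma(L)$, then $L$ is $q$-ample if and only if $\cd(X\setminus N)\le q$.
\end{enumerate}
\end{corollary}

Brown's theorem gives (1) for $\kappa_\sigma(L)=\dim X$. Part (2) is essentially due to Ottem \cite[\S5]{Ott} and is included to complete the picture. We show in Section \ref{examples} that the conclusion of (1) can fail in numerical dimension $0$, and for classes which are not pseudoeffective, in every dimension $n$ and for every $1\le q\le n-2$.

We deduce two criteria of Kleiman type. The first carries \cite[Cor 1.2]{Bro}, in uniform form, to the whole pseudoeffective cone.

\begin{theorem}\label{n-2}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $L$ be a pseudoeffective line bundle in the interior of the $(n-2)$-nef cone. Then $L$ fails to be $(n-2)$-ample if and only if $\kappa_\sigma(L)=0$ and $N_\sigma(L)$ has disconnected preimage under some finite surjective morphism of varieties $X'\to X$.
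\end{theorem}

Brown asked whether disconnected divisors on $X$ itself account for all failures among effective bundles \cite[Question 6.2]{Bro}. The answer is no: Proposition \ref{cover} shows that the covers are needed.

The second criterion holds for all $q$. It uses the diminished base locus $\B_-(L)=\bigcup_{\delta>0}\B(L+\delta H)$.

\begin{corollary}\label{minus}
Let $L$ be a line bundle on a complex projective variety, and suppose that $\B_-(L)$ contains no subvariety of dimension greater than $q$. Then $L$ is $q$-ample if and only if it lies in the interior of the $q$-nef cone.
\end{corollary}

The bound on $\B_-(L)$ is sharp for every $q\ge1$. The special case of a nef bundle on a smooth variety is closely related, through the vanishing theorem of \cite{AG}, to the numerical criterion for Hessian equations of Chen, Nie and Xu \cite{CNX}. We claim no novelty for that case.

If one measures movement by the Iitaka dimension $\kappa$, computed on the normalization, then no $\epsilon$ is needed and an elementary argument works in every characteristic.

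\begin{theorem}\label{iitaka}
A line bundle $L$ on a proper scheme $X$ over an algebraically closed field is $q$-ample if and only if it is $q$-ample on every subvariety $Z$ with $\kappa(L|_Z)\le0$.
\end{theorem}

The proof of Theorem \ref{main} rests on a lower bound for cohomology (Proposition \ref{volume}). If a class $M$ is not $q$-ample, but is uniformly $q$-ample on proper subvarieties, then for small $B$ the group $H^{q+1}(m(M-B))$ is asymptotically at least as large as $H^0(mB)$. To prove this we let differential operators act on cohomology (Section \ref{operators}), and we establish a vanishing theorem which is uniform in families (Section \ref{families}).

\section{Restriction Along a Pencil}

Varieties are integral, divisors are Cartier or $\Q$-Cartier, and their coefficients are rational. We begin with Theorem \ref{iitaka}, whose proof is a model for what follows: vanishing on divisors makes all multiplication maps surjective, and there are too many such maps.

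\begin{proof}[Proof of Theorem \ref{iitaka}]
Only sufficiency needs proof. Every coherent sheaf has a finite filtration whose quotients are modules on the reduced irreducible components. By noetherian induction we may therefore assume that $X$ is a variety, that $\kappa(L)\ge1$, and that the required vanishing holds for torsion sheaves. Let $\nu:X'\to X$ be the normalization. After replacing $L$ by a multiple, we have independent sections $s_0,s_1$ of $\nu^*L$.

Let $\cF$ be torsion free on $X'$, fix $i>q$, and put $T_m=H^i(X',\cF(mL))$. Each nonzero section $s$ of $\nu^*L$ induces a surjection $T_m\to T_{m+1}$ for $m\gg0$, because $\nu_*(\cF/s\cF(-L))$ is torsion. Hence $s_0$ induces bijections for all $m\ge m_1$, and these identify the endomorphisms $s_0^{-1}s_1$ of the spaces $T_m$. If $T_{m_1}\ne0$, choose an eigenvalue $c$. Then $s_1-cs_0$ is not surjective for any $m\ge m_1$, a contradiction. So $T_m=0$ for $m\ge m_1$.

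A torsion free sheaf $\cG$ on $X$ contains $\mathcal Hom(\nu_*\cO_{X'},\cG)$ with torsion quotient, and this subsheaf has the form $\nu_*\cF$. The vanishing follows for $\cG$, and then for all coherent sheaves.
\end{proof}

From now on all schemes are projective over $\C$ unless stated otherwise. We use the following facts, in which $H$ is ample.
\begin{enumerate}
\item[(F1)] $q$-amplitude is an open numerical condition, preserved by adding an ample class \cite[Thm 8.3]{Tot}.
\item[(F2)] It can be checked on reduced irreducible components. It is preserved by finite pullback, and it descends under finite surjective morphisms \cite[Prop 2.3]{Ott}.
\item[(F3)] There is a constant $C$ such that $L$ is $q$-ample whenever, for one $m\ge1$, we have $H^i(X,mL-jH)=0$ for all $i>q$ and $1\le j\le C$ \cite[Thm 7.1]{Tot}.
\item[(F4)] If $L$ is $q$-ample and $\cF$ is coherent, there is an $a_0$ such that $H^i(X,\cF(aL+bH))=0$ for $i>q$, $a\ge a_0$ and $b\ge0$ \cite[Lemma 2.2]{Bro}.
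\item[(F5)] On a variety of dimension $q+1$, $L$ is $q$-ample if and only if $-L$ is not pseudoeffective \cite[Thm 9.1]{Tot}.
\end{enumerate}
By (F5), $L$ is in the interior of the $q$-nef cone exactly when some $L-\epsilon H$ with $\epsilon>0$ is $q$-ample on all subvarieties of dimension $q+1$.

\section{Derivatives and Multiplication Maps}\label{operators}

Let $Z$ be a variety of dimension $d\ge1$, with a Cartier divisor $M$ and an ample divisor $H$. We regard each $\cO(D)$ as a subsheaf of the constant sheaf $\C(Z)$.

Choose an effective divisor $A_0$, linearly equivalent to a multiple of $H$, whose complement $U$ is smooth, misses the support of $M$, and has \'etale coordinates $z_1,\dots,z_d\in\cO(U)$. Let $\partial_1,\dots,\partial_d$ be the dual derivations. If $A$ is a large multiple of $A_0$, then $A$ is very ample, $z_i\in H^0(Z,\cO(A))$, and
\begin{equation}\label{adapted}
\partial_i\,\cO(D)\subset\cO(D+A)\qquad\text{for all }D\in\Z M+\Z A.
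\end{equation}
Indeed, if $u$ is a local equation of $D$, then $\partial_i(f/u)=u^{-1}(\partial_if-f\,\partial_iu/u)$. The logarithmic derivative $\partial_iu/u$ is additive in $D\in\Z M+\Z A_0$ and regular on $U$. So its pole order along $A_0$ is bounded independently of $D$, as is that of $\partial_if$ for regular $f$. We call such an $A$ \emph{adapted} to $M$, and write $R_e=H^0(Z,\cO(eA))$.

Let $T$ be a $\C$-linear functor from sheaves of $\C$-vector spaces on $Z$ to vector spaces. It will be $H^{q+1}(Z,-)$ or a stalk of a higher direct image. Write $T(D)=T(\cO(D))$. Both sections and the derivations \eqref{adapted} induce maps between these spaces. The first lemma is the commutator argument familiar from Bernstein's inequality for modules over the Weyl algebra.

\begin{lemma}\label{derive}
Let $E\in\Z M+\Z A$ and $T_j=T(E+jA)$. Suppose the natural maps $T_j\to T_{j+1}$ are onto for $j\ge-e-k$. If $g\in R_e$ induces the zero map $T_{-e-k}\to T_{-k}$, then for $|\alpha|\le k$ the function $\partial^\alpha g\in R_{e+k}$ induces the zero map $T_{-e-k}\to T_0$.
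\end{lemma}

\begin{proof}
By surjectivity, $g:T_{j-e}\to T_j$ is zero for every $j\ge-k$. Multiplication by $\partial^\alpha g$ is an iterated commutator of $g$ with the $\partial_i$. It is therefore a linear combination of the operators $\partial^\beta\circ g\circ\partial^{\alpha-\beta}$. By \eqref{adapted}, each of these induces a map $T_{-e-k}\to T_0$ which factors through one of the zero maps above.
\end{proof}

The second lemma uses the maximal rank argument of Flanders \cite{Fla}.

\begin{lemma}\label{rank}
Let $D,B$ be Cartier divisors such that $T(D)$ and $T(D-B)$ have finite dimension, and let $V\subset H^0(Z,\cO(B))$ be a subspace. Suppose $g^2:T(D-2B)\to T(D)$ is nonzero for every nonzero $g\in V$. Then $\dim V\le\dim T(D-B)$.
\end{lemma}

\begin{proof}
For $\xi\in T(D)^*$ define $\rho_\xi:V\to T(D-B)^*$ by $g\mapsto\xi\circ g$. Choose $\xi$ such that $\rho_\xi$ has maximal rank, and let $g\in\ker\rho_\xi$. For any $\xi'$, the vector $\rho_{\xi'}(g)$ lies in the image of $\rho_\xi$, since otherwise $\rho_{\xi+t\xi'}$ would have larger rank for small $t\ne0$. Writing $\xi'\circ g=\xi\circ g'$, we get $\xi'\circ g^2=\xi\circ g\circ g'=0$. As $\xi'$ is arbitrary, $g=0$. Thus $\rho_\xi$ is injective.
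\end{proof}

The third lemma finds, in the ideal generated by the derivatives of $g$, a power of a section whose degree does not depend on $k$.

\begin{lemma}\label{divide}
Suppose $Z$ is normal. There is an integer $c\ge1$ with the following property. Let $b,k\ge1$, let $0\ne g\in R_{bk}$, and put $e=(d+1)b+c$. Then there is a nonzero $h\in R_e$ such that
\[
h^{(d+2)k}=\sum_{|\alpha|\le k}u_\alpha\,\partial^\alpha g,\qquad u_\alpha\in R_{(d+2)ke-(b+1)k}.
\]
\end{lemma}

\begin{proof}
Let $Y\to Z$ be a projective resolution which is an isomorphism over $U$. We write $A$ also for its pullback, and $\sigma$ for the section defining it, or for a local equation. By normality $H^0(Y,jA)=R_j$. Choose $r\ge2$ such that, locally on $Y$, every regular vector field $v$ satisfies $\sigma^{r-1}v\in\sum\cO_Y\partial_i$. Choose a very ample $G$ on $Y$ and, since $A$ is big, a nonzero section $\tau$ of $c'A-K_Y-(d+1)G$ for some $c'\ge0$. Put $c=c'+r$.

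\emph{Comparison of derivatives.} Let $\fa_j\subset\cO_Y$ be the base ideal of the sections $\partial^\alpha g\in R_{bk+j}$ with $|\alpha|\le j$. It is locally generated by the functions $\sigma^{bk+j}\partial^\alpha g$. We have $\sigma\fa_j\subset\fa_{j+1}$, and the Leibniz rule gives $\sigma^rv(\fa_j)\subset\fa_{j+1}$ for regular $v$. Let $\tilde g=\sigma^{bk}g$, a local equation of the divisor $\Gamma\in|bkA|$ of $g$. By induction on $j$, we get $\sigma^{rj}v_1\cdots v_j\tilde g\in\fa_j$ for regular vector fields $v_1,\dots,v_j$. Hence $\sigma^{rk}$ multiplies every derivative of $\tilde g$ of order at most $k$, in local coordinates on $Y$, into $\fa=\fa_k$.

\emph{Choice of $h$.} By Nadel vanishing and Castelnuovo--Mumford regularity \cite[Prop 9.4.26]{Laz}, the sheaf
\[
\cO_Y\bigl(K_Y+(d+1)(bA+G)\bigr)\otimes\cJ\bigl(\tfrac{d+1}{k}\Gamma\bigr)
\]
is globally generated. Let $h_0$ be a nonzero section, and put $h=\sigma^r\tau h_0\in R_e$.

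We estimate $h_0$ in a coordinate chart, as in Demailly's approximation theorem \cite{Dem}. The constants $C$ below may depend on $g$, $k$ and $h_0$. Let $\Delta$ be the sum of the absolute values of the derivatives of $\tilde g$ of order at most $k$. The function $|h_0|^2|\tilde g|^{-2(d+1)/k}$ is locally integrable. So for small $\rho$ the mean value inequality and Taylor's formula give
\[
|h_0(x)|\le C\rho^{-d}\sup_{B(x,\rho)}|\tilde g|^{(d+1)/k}\le C\rho^{-d}\bigl(\Delta(x)+\rho^k\bigr)^{(d+1)/k}.
\]
Taking $\rho$ to be a fixed small multiple of $\Delta(x)^{1/k}$, we obtain $|h_0|^k\le C\Delta$ where $\Delta\ne0$, and hence everywhere. Thus $|h|^k$ is locally bounded by a constant times the sum of the absolute values of generators of $\fa$. In particular $h^{(d+1)k}$ lies in $\cJ(\fa^{d+1})$.

\emph{Division.} We use Skoda's theorem in the form given by Ein and Lazarsfeld (\cite{EL}, \cite[Thm 9.6.31]{Laz}): if sections $g_i$ of a line bundle $D$ on $Y$ have base ideal $\fa\neq0$, and $P$ is ample, then every section of $\cO_Y(K_Y+(d+1)D+P)\otimes\cJ(\fa^{d+1})$ has the form $\sum v_ig_i$ with $v_i\in H^0(Y,K_Y+dD+P)$. Since $e\ge b+1$, this applies to $h_0h^{(d+1)k}$, with $D=(b+1)kA$ and the sections $\partial^\alpha g$. Multiply the resulting identity by $\sigma^r\tau h^{k-1}$.
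\end{proof}

\section{Vanishing in Families}\label{families}

We have no control over the divisor of $h$ in Lemma \ref{divide} beyond its degree. We therefore need vanishing on all members of a linear system at once. This does not follow formally from the openness of $q$-amplitude in families, because the locus where the $m$th power has cohomology could move with $m$.

\begin{theorem}\label{relative}
Let $f:W\to S$ be a morphism of complex projective schemes, $H$ an ample divisor on $W$, and $M$ a line bundle which is $q$-ample on every closed fiber. For every coherent sheaf $\cF$ on $W$ and every $x>0$ there is an $m_0$ such that
\[
R^if_*\cF(mM+jH)=0\qquad\text{for } i>q,\ m\ge m_0,\ j\ge xm.
\]
\end{theorem}

We argue by induction on the dimension of the support of $\cF$, the case of dimension $0$ being clear. Every coherent sheaf has a finite filtration whose quotients are structure sheaves of subvarieties, twisted by multiples of $H$. So we may assume that $W$ is a variety of dimension $d\ge1$, that $S=f(W)$, and that the theorem holds for torsion sheaves. Since $\cF$ may be twisted, we may replace $H$ by a multiple $A$ adapted to $M$. By the same filtration it is then enough to treat $\cF=\cO_W$.

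For a fixed effective Cartier divisor $D$ and a fixed $x>0$, the inductive hypothesis shows that
\begin{equation}\label{onto}
R^if_*\cO(mM+jA-D)\longrightarrow R^if_*\cO(mM+jA)
\end{equation}
is onto for $i=q+1$ and bijective for $i>q+1$, when $m\gg0$ and $j\ge xm$. Taking $D=A$ and using Serre vanishing proves the theorem in degrees $i>q+1$, first for $\cO_W$ and then for all coherent sheaves. It remains to study
\[
\cT_{m,x}=R^{q+1}f_*\cO(mM+\lceil xm\rceil A).
\]
Let $D$ be the pullback of a hyperplane section of $S$. Then \eqref{onto} and Nakayama's lemma show that the support of $\cT_{m,x}$ misses this hyperplane section for $m\gg0$, so it is finite. We obtain finitely supported functions on $S(\C)$,
\[
w_{m,x}(s)=m^{-d}\dim_\C(\cT_{m,x})_s.
\]
For such a function $w$ and for $\theta\ge0$, put
\[
\|w\|=\sum_s|w(s)|,\qquad \Phi_\theta(w)=\sum_s\max\{w(s)-\theta,0\}.
\]

\begin{lemma}\label{weights}
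Let $0<x<y$.
\begin{enumerate}
\item[(a)] For each $s$, we have $w_{m,x}(s)=0$ for $m\ge m_0(s)$.
\item[(b)] There is an $\eta>0$ such that $(m')^dw_{m',y}\le m^dw_{m,x}$ whenever $m\gg0$ and $|m'-m|\le\eta m$.
\item[(c)] There is a $\kappa>0$ such that, for $m\gg0$ and all $s$, if $w_{m,y}(s)\ne0$ then $w_{m,x}(s)\ge\kappa$.
\item[(d)] For $l\gg0$ and all primes $p\ge p_0(l)$, we have $\Phi_\theta(w_{pl,y})\le\Phi_\theta(w_{l,x})$ for all $\theta\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A surjection $\cO_S(-a)^{\oplus t}\to\mathfrak m_s$ gives an exact sequence
\[
0\to\mathcal K\to f^*\cO_S(-a)^{\oplus t}\to\cO_W\to\cO_{W_s}\to0.
\]
Twist by $mM+\lceil xm\rceil A$ with $m\gg0$. Then $R^{q+2}f_*$ of the first term vanishes, and so does $R^{q+1}f_*$ of the last, by (F4). Hence $\mathfrak m_s\cT_{m,x}=\cT_{m,x}$, and the stalk at $s$ is zero.

(b) Choose $a$ and effective divisors $D_\pm\sim aA\pm M$. For small $\eta$ and large $m$ we have $\lceil ym'\rceil\ge\lceil xm\rceil+a|m'-m|$. Applying \eqref{onto} $|m'-m|$ times with $D_+$ or $D_-$, and then repeatedly with $A$, gives a surjection $\cT_{m,x}\to\cT_{m',y}$. All intermediate twists lie in the range of \eqref{onto} for $x/2$.

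(c) Use Section \ref{operators} with $T=(R^{q+1}f_*-)_s$ and $E=mM+\lceil ym\rceil A$, so that $T_0\ne0$. Put $k=\lfloor(y-x)m/4\rfloor$. The maps $T_j\to T_{j+1}$ are onto for $j\ge-4k$. Let $V\subset R_k$ be the space of polynomials of degree at most $k$ in the $z_i$. For $0\ne g\in V$, some derivative of $g^2$ of order at most $2k$ is a nonzero constant, and this maps $T_{-4k}$ onto $T_0$. By Lemma \ref{derive}, $g^2:T_{-4k}\to T_{-2k}$ is nonzero. Lemma \ref{rank} gives
\[
m^dw_{m,x}(s)\ge\dim T_{-3k}\ge\binom{k+d}{d}.
\]

(d) We reduce modulo $p$, following Arapura \cite{Ara} and Totaro \cite{Tot}, but keep track of lengths. The use of a discriminant is borrowed from Hochster and Huneke \cite[\S6]{HH}.

Choose a finite surjective $\phi:W\to\P^d$ with $\phi^*\cO(1)=\cO(A)$. Choose sections $e_i$ of a multiple of $A$ which give a basis of $\C(W)$ over $\C(\P^d)$. Their discriminant $\det\operatorname{Tr}(e_ie_j)$ is a nonzero form on $\P^d$. Let $\Sigma\subset W$ be the pullback of its divisor. Spread out all these data over a finitely generated subring $\Lambda\subset\C$. We may assume that the model of $W$ is flat with integral geometric fibers, that the stated properties hold on each of them, and that $\cO_W$ and $\cO_\Sigma$ are $r$-regular with respect to $A$ on each of them, for a fixed $r\ge1$. Put $c=r+d+dr$.

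Let $\bar W$ be a geometric fiber of characteristic $p$, and let $F$ denote absolute Frobenius. Since $\phi$ is generically \'etale and $F_*\cO_{\P^d}$ is locally free, there is an exact sequence
\begin{equation}\label{frob}
0\to\phi^*F_*\cO_{\P^d}\to F_*\cO_{\bar W}\to Q\to0.
\end{equation}
Its first term is a sum of $p^d$ line bundles $\cO(-jA)$ with $0\le j\le d$.

The discriminant kills $Q$. To see this, let $P\subset P'$ be the coordinate rings of a standard affine chart of $\P^d$ and of its preimage. The $e_i$ form a generic basis of $P'^{1/p}$ over the normal ring $P^{1/p}$, with the same discriminant. By the trace pairing, the discriminant multiplies $P'^{1/p}$ into $\sum P^{1/p}e_i$. Thus $Q$ is a sheaf on $\bar\Sigma$.

The first two terms of \eqref{frob} are $(r+d)$-regular, the second by the projection formula. Hence so is $Q$. If a sheaf $\cG$ on $\bar\Sigma$ is $a$-regular, then the kernel of the surjection $H^0(\cG(aA))\otimes\cO_{\bar\Sigma}(-aA)\to\cG$ is $(a+r)$-regular, by the long exact sequence and Mumford's theorem on multiplication maps. Therefore $Q$ has a left resolution whose $i$th term is a sum of copies of $\cO_{\bar\Sigma}(-(r+d+ir)A)$.

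Now fix $l\gg0$ and put $E=lM+(\lceil xl\rceil+c)A$. In characteristic $0$ the following hold, by induction and by \eqref{onto}:
\begin{itemize}
\item $R^if_*\cO_\Sigma(E-jA)=0$ for $i>q$ and $0\le j\le c$;
\item for $0\le j\le d$, the sheaf $R^{q+1}f_*\cO(E-jA)$ is supported on the support $\{s_1,\dots,s_t\}$ of $w_{l,x}$, with length at most $l^dw_{l,x}(s_\nu)$ at $s_\nu$.
\end{itemize}
Enlarge $\Lambda$ so that it is normal, the $s_\nu$ extend to disjoint sections, and both statements hold on every geometric fiber. This is possible by generic flatness and base change, since finitely many sheaves are involved. The resolution of $Q$ gives $R^{q+1}f_*Q(E)=0$. We have $(F_*\cO)(E)=F_*\cO(pE)$, and $F_*$ preserves supports and lengths at closed points. So by \eqref{frob}, the sheaf $R^{q+1}f_*\cO_{\bar W}(pE)$ is supported at the points $\bar s_\nu$, with length at most $(pl)^dw_{l,x}(s_\nu)$ at $\bar s_\nu$.

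For $p\gg0$, localize $\Lambda$ at a minimal prime over $p$ to get a discrete valuation ring with uniformizer $\varpi$. Let $\cT$ be $R^{q+1}f_*\cO(pE)$ on the model over this ring. By flatness, $\cT/\varpi\cT$ injects into the corresponding direct image on the special fiber. The support of $\cT$ is proper with finite special fiber, so it is finite over the valuation ring. After completion, $\cT$ splits into summands indexed by the $\bar s_\nu$, of rank at most $(pl)^dw_{l,x}(s_\nu)$. Hence the lengths of the stalks of $R^{q+1}f_*\cO(pE)$ over $\C$ can be divided into $t$ groups, the $\nu$th of which has sum at most $(pl)^dw_{l,x}(s_\nu)$.

For large $l$ we have $\lceil xl\rceil+c\le yl$, so $\cT_{pl,y}$ is a quotient of this sheaf. The function $u\mapsto\max\{u-\theta,0\}$ is nondecreasing and superadditive on $[0,\infty)$, and (d) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
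Let $0<x<x'<y$ and fix $l\gg0$. The ratio of consecutive primes tends to $1$. So for $m\gg0$, part (b) of the lemma gives a large prime $p$ with $pl\le m$ and $w_{m,y}\le w_{pl,x'}$. By (d), $\Phi_\theta(w_{m,y})\le\Phi_\theta(w_{l,x})$. Hence
\begin{equation}\label{limits}
\limsup_m\Phi_\theta(w_{m,y})\le\liminf_m\Phi_\theta(w_{m,x}),
\end{equation}
and the left side is finite. In particular $\varphi(x)=\limsup_m\|w_{m,x}\|$ is finite and nonincreasing.

Given $y_0>0$, choose a point of continuity $x_0\in(0,y_0)$ of $\varphi$, and put $w_m=w_{m,x_0}$. For $x<x_0<y<y'$ and $m\gg0$ we have $w_{m,y}\le w_m\le w_{m,x}$. By \eqref{limits} with $\theta=0$,
\[
\limsup_m\|w_{m,x}-w_{m,y}\|\le\varphi(x)-\varphi(y'),
\]
and the right side can be made arbitrarily small. This has two consequences. First, $\Phi_\theta(w_m)$ converges for every $\theta$, by \eqref{limits} and the inequality $|\Phi_\theta(w)-\Phi_\theta(w')|\le\|w-w'\|$. Second, $\|w_{m+1}-w_m\|\to0$, because (b) gives $m^dw_{m,y}\le(m+1)^dw_{m+1}\le m^dw_{m,x}$.

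The function $\theta\mapsto\Phi_\theta(w_m)$ is convex, with right derivative $-n_m(\theta)$, where $n_m(\theta)=\#\{s:w_m(s)>\theta\}$. Derivatives of convergent convex functions converge wherever the limit is differentiable. So for all but countably many $\theta>0$, the integer $n_m(\theta)$ is eventually constant.

Let $\kappa$ be the constant in (c) for $x_0<y_0$. The integers $n_m(\theta)$ are bounded for $\theta>\kappa/2$. Hence there are $\kappa/2<\theta_1<\theta_2<\kappa$ with $n_m(\theta_1)=n_m(\theta_2)$ for $m\gg0$. Thus there is an $m_1$ such that, for all $m\ge m_1$, the function $w_m$ takes no value in $(\theta_1,\theta_2]$ and $\|w_{m+1}-w_m\|<\theta_2-\theta_1$.

If $w_m(s)\ge\kappa$ for some $m\ge m_1$, it follows that $w_{m'}(s)>\theta_2$ for all $m'\ge m$. This contradicts (a). By (c), $\cT_{m,y_0}=0$ for $m\gg0$, and \eqref{onto} gives the vanishing for all $j\ge y_0m$.
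\end{proof}

\begin{corollary}\label{system}
Let $Z$ be a variety, $A$ a very ample divisor, and $M$ a $\Q$-divisor which is $q$-ample on every proper subvariety. Fix $e\ge1$ and $x>0$. For all sufficiently large and divisible $m$, we have $H^i(D,mM+jA)=0$ for all $D\in|eA|$, $i>q$ and $j\ge xm$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{relative} to the universal divisor in $Z\times|eA|$, polarized by $\cO(A)\boxtimes\cO(1)$. The hypothesis on fibers holds by (F2). The family is flat, so the vanishing of all direct images in degrees above $q$ implies the same vanishing on every fiber.
\end{proof}

\section{The Restriction Theorem}

In this section we prove Theorem \ref{main} by comparing two bounds for K\"uronya's asymptotic cohomological functions. On a variety $Z$ of dimension $d$ these are
\[
\hh^i(D)=\limsup_m\frac{h^i(Z,mD)}{m^d/d!}.
\]
They are birationally invariant, homogeneous of degree $d$, and continuous on $N^1(Z)$ \cite{Kur06}, and $\hh^0=\vol$. For nef $\Q$-divisors $P$ and $P'$, the algebraic Morse inequalities of Demailly (see \cite{Ang}), applied on a resolution, give
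\begin{equation}\label{morse}
\hh^i(P-P')\le\binom di\,P^{d-i}\cdot P'^{\,i}.
\end{equation}

\begin{proposition}\label{volume}
Let $Z$ be a normal variety of dimension $d\ge1$ with an ample divisor $H$. Let $M$ and $B$ be $\Q$-divisors, and let $\beta>0$ be such that $\beta H-B$ is ample. Suppose that $M$ is not $q$-ample, and that $M-2(d+2)^2\beta H$ is $q$-ample on every proper subvariety. Then
\[
\hh^{q+1}(M-B)\ge\vol(B).
\]
\end{proposition}

\begin{proof}
After scaling $M$, $B$ and $\beta$, we may assume that $M$ and $B$ are Cartier. Replace $H$ by a multiple $A$ adapted to $M$, dividing $\beta$ accordingly. Let $c$ be the constant of Lemma \ref{divide}. Fix a large integer $b$, and put $\delta=2\beta/b$ and $e=(d+1)b+c$. For $m$ large and divisible, set
\[
k=\delta m,\qquad E=mM-kA,\qquad T_j=H^{q+1}(Z,E+jA).
\]
Since $b$ is large,
\[
k+(d+2)ke=\bigl(2(d+1)(d+2)\beta+(1+(d+2)c)\delta\bigr)m\le\bigl(2(d+2)^2-1\bigr)\beta m.
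\]
Apply Corollary \ref{system} to $M-2(d+2)^2\beta A$ with $x=\beta$, for the systems $|A|$ and $|eA|$. It follows that, for $j\ge-(d+2)ke$, the natural map $T_{j-1}\to T_j$ is onto, and so is $h:T_{j-e}\to T_j$ for every nonzero $h\in R_e$. In the same range $H^i(Z,E+jA)$ is independent of $j$ for $i>q+1$, so it vanishes.

By (F3), we now have $H^{q+1}(Z,mM-jA)\ne0$ for some $1\le j\le C$. For $k\ge C$ this group is a quotient of $T_0$. Thus $T_0\ne0$.

We claim that every nonzero $g\in R_{bk}$ induces a nonzero map $T_{-bk-k}\to T_{-k}$. Otherwise, by Lemma \ref{derive}, all $\partial^\alpha g$ with $|\alpha|\le k$ induce the zero map $T_{-bk-k}\to T_0$. Lemma \ref{divide} then gives a nonzero $h\in R_e$ for which $h^{(d+2)k}:T_{-(d+2)ke}\to T_0$ is zero. But this map is a composition of surjections onto a nonzero space. The claim follows.

Choose a nonzero section $u$ of $2m(\beta A-B)$. If $g$ is a nonzero section of $mB$, then $0\neq ug^2\in R_{bk}$. By the claim,
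\[
g^2:H^{q+1}(Z,E-kA-2mB)\to H^{q+1}(Z,E-kA)
\]
is nonzero. Lemma \ref{rank} gives $h^0(Z,mB)\le h^{q+1}(Z,m(M-B-2\delta A))$. Let $m\to\infty$, and then let $b\to\infty$.
\end{proof}

The upper bound comes from the exact sequences in Brown's argument.

\begin{lemma}\label{monotone}
Let $L$ be a pseudoeffective divisor on a variety $Z$, and suppose $L-\eta H$ is $q$-ample on every proper subvariety, where $\eta>0$. Then $\hh^{q+1}(sL-\eta H)\le\hh^{q+1}(L-\eta H)$ for all $s\ge1$.
\end{lemma}

\begin{proof}
For $\delta>0$ and a suitably divisible $l$, choose an effective $D\sim l((s-1)L+\delta H)$. Its class is a nonnegative combination of $L-\eta H$ and $H$. By (F2) and (F4), for $m\gg0$ we have $H^{q+1}(D,ml(L-\eta H)+iD)=0$ for all $i\ge0$. Adding $D$ a total of $m$ times gives
\[
h^{q+1}\bigl(Z,ml(sL-(\eta-\delta)H)\bigr)\le h^{q+1}\bigl(Z,ml(L-\eta H)\bigr).
\]
Let $m\to\infty$, and then let $\delta\to0$.
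\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from (F1) and (F2). Assume (3). Replacing $H$ by a multiple only rescales $\mu$, $\lambda$ and $\epsilon$, so we may assume that $H\pm L$ are ample. We may also decrease $\lambda$ and $\epsilon$ to rational numbers at most $1$.

We construct $\epsilon=\epsilon_q\ge\epsilon_{q+1}\ge\cdots>0$ such that $L-\epsilon_dH$ is $q$-ample on every subvariety of dimension at most $d$. By (F1) and (F2) this proves (1). There is nothing to check for $d=q$. For $d>q$, put
\[
\eta=\epsilon_{d-1},\qquad\gamma=\frac{\eta}{8(d+2)^2},\qquad\epsilon_d=t=\frac{\gamma\lambda}{2}\Bigl(\frac{\eta}{8}\Bigr)^d.
\]
Suppose $L-tH$ is not $q$-ample on a subvariety $Z$ of dimension $d$. Then $Z\notin\mathcal R$, so $\mu(L,Z)\ge\lambda$. In particular $L|_Z$ is pseudoeffective. By (F2) we may replace $Z$ by its normalization. All volumes and intersection numbers below are computed on $Z$.

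If $P$ is as in the definition of $\mu$, then
\[
\vol(\gamma(L+\delta H)+tH)\ge(\gamma P+t\pi^*H)^d\ge\gamma t^{d-1}P\cdot(\pi^*H)^{d-1}.
\]
Hence $\vol(\gamma L+tH)\ge\gamma\lambda t^{d-1}H^d$.

Apply Proposition \ref{volume} with $M=L-tH$, $B=\gamma L+tH$ and $\beta=2\gamma$. Its hypotheses hold because $t<\gamma$ and $t+2(d+2)^2\beta=t+\eta/2\le\eta$. With $s=(1-\gamma)\eta/(2t)\ge1$, the proposition and Lemma \ref{monotone} give
\[
\gamma\lambda t^{d-1}H^d\le\hh^{q+1}\bigl((1-\gamma)L-2tH\bigr)=\Bigl(\frac{2t}{\eta}\Bigr)^d\hh^{q+1}(sL-\eta H)\le\Bigl(\frac{2t}{\eta}\Bigr)^d\hh^{q+1}(L-\eta H).
\]
By \eqref{morse} with $P=L+H$ and $P'=(1+\eta)H$, we have $\hh^{q+1}(L-\eta H)\le4^dH^d$. The degree $H^d$ of $Z$ cancels, and we obtain $t\ge\gamma\lambda(\eta/8)^d=2t$. This is a contradiction.
\end{proof}

\section{Numerical Criteria for $q$-ample Line Bundles}

Let $L$ be pseudoeffective on a smooth variety $X$ of dimension $n$, with divisorial Zariski decomposition $L=P_\sigma(L)+N_\sigma(L)$. Recall that $\kappa_\sigma(L)=0$ if and only if $P_\sigma(L)\equiv0$ \cite[V.1.12]{Nak}. In that case $N_\sigma(L)$ has rational coefficients, since its components are numerically independent \cite[III.1.10]{Nak}.

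\begin{proof}[Proof of Corollary \ref{psef}]
(1) Resolving the base locus of $|m(L+\delta H)|$ gives a nef divisor whose $H$-degree is that of the moving part of this system. The fixed parts, divided by $m$, tend to $N_\sigma(L)$ as $m\to\infty$ and then $\delta\to0$. So $\mu(L,X)\ge P_\sigma(L)\cdot H^{n-1}/H^n>0$. Apply Theorem \ref{main} with $\lambda=\mu(L,X)$.

(2) By (F1) we may assume that $L=N$ is integral. For coherent $\cF$ we have $H^i(X\setminus N,\cF)=\varinjlim_mH^i(X,\cF(mN))$, which proves necessity. If $\cF$ is a line bundle and $i>q$, then the transition maps are eventually onto, because $L$ is $q$-ample on $N$. They are therefore eventually bijective, and sufficiency follows from (F3).
\end{proof}

For Theorem \ref{n-2} we combine Hartshorne's method of counting formal sections \cite{Har} with the following theorem of B\u adescu and Schneider \cite[Thm 9.21]{Bad}. Suppose a nonempty closed subset $N$ of a variety $X$ has connected preimage under every proper surjective morphism from a variety. Then the formal rational functions along $N$ form a field in which $\C(X)$ is algebraically closed. By Stein factorization, it is enough to check the hypothesis for finite morphisms.

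\begin{proof}[Proof of Theorem \ref{n-2}]
Some $L-\epsilon H$ is $(n-2)$-ample on every proper subvariety. By Corollary \ref{psef}(1) we may assume that $\kappa_\sigma(L)=0$, and then that $L=N$ is an effective integral divisor. By (F5), $N$ meets every prime divisor.

Suppose $N$ is $(n-2)$-ample, and its preimage in a finite cover $X'$ is a disjoint union of nonempty closed sets $N_1$ and $N_2$. By (F2), the complement of $N_1\cup N_2$ has cohomological dimension at most $n-2$. Each $X'\setminus N_i$ is not complete, so it has cohomological dimension at most $n-1$ by Lichtenbaum's theorem \cite{Har}. The Mayer--Vietoris sequence then gives $H^n(X',\cF)=0$ for all coherent $\cF$, which is absurd.

Conversely, suppose that all such preimages are connected. Take $H$ very ample, let $\hat X$ be the completion of $X$ along $N$, and put $\hat R_j=H^0(\hat X,jH)$. For some $l$, the divisor $lN-H$ is $(n-2)$-ample on the Gorenstein scheme $N$. Apply (F4) to this divisor and the sheaves $\omega_N(aN)$ with $0\le a<l$. By Serre duality there is a constant $C$ such that
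\[
H^0(N,jH-mN)=0\qquad\text{for }j\ge1,\ m\ge Cj.
\]
It follows that $\hat R_j=H^0(mN,jH)$ for $m\gg0$, and that
\[
\dim\hat R_j\le\sum_{0\le m<Cj}h^0(N,jH-mN)=O(j^n).
\]

Fix a nonzero section $z$ of $H$, and let $\psi\in\hat R_j$ with $j\geq1$. If $\psi/z^j$ were transcendental over $\C(X)$, then the subspaces $\psi^{i-a}H^0(X,ajH)$ of $\hat R_{ij}$, for $0\le a\le i$, would be independent. Their total dimension grows like $i^{n+1}$, which is impossible. So $\psi/z^j$ is algebraic over $\C(X)$, and by B\u adescu--Schneider it lies in $\C(X)$. The rational section $\psi$ is regular along $N$, by faithful flatness of completion. It is regular everywhere because $N$ meets every prime divisor.

Thus $H^0(X,jH)\to H^0(mN,jH)$ is bijective for $m\gg0$. For large $j$ we also have $H^1(X,jH)=0$, so $jH-mN$ has no $H^0$ or $H^1$ for $m\gg0$. By duality, $H^i(X,K_X-jH+mN)=0$ for $i>n-2$. Every coherent sheaf has a left resolution by sums of bundles $\cO(K_X-jH)$ with $j$ large, so $N$ is $(n-2)$-ample.
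\end{proof}

\begin{proof}[Proof of Corollary \ref{minus}]
Necessity follows from (F1) and (F5). For the converse, take $H$ very ample, and choose $\epsilon>0$ such that $L-\epsilon H$ is $q$-ample on every subvariety of dimension $q+1$. By Theorem \ref{main}, it suffices to show that $\mu(L,Z)\ge\epsilon/(q+1)$ whenever $d=\dim Z\ge q+2$.

Fix $\delta>0$, and choose $m$ such that the base locus of $|m(L+\delta H)|$ has dimension at most $q$. Let $W\subset Z$ be a general linear section of dimension $q+1$. The base locus meets both $Z$ and $W$ in codimension at least $2$. On the normalized blowups of the base ideal in $Z$ and $W$, write the pullback of $L+\delta H$ as $P_Z+E_Z$ and $P_W+E_W$. Here $P_Z,P_W$ are nef, and $E_Z,E_W$ are effective and exceptional. Then
\[
P_Z\cdot H^{d-1}=(L+\delta H)\cdot H^{d-1}\cdot Z=P_W\cdot H^q.
\]
Suppose this number is less than $\frac{\epsilon}{q+1}H^{q+1}\cdot W$. Then $\epsilon H-P_W$ is big, by Siu's inequality \cite[Thm 2.2.15]{Laz}. Since $E_W$ is exceptional over the normalization of $W$, the divisor $\epsilon H-L-\delta H$ is big on $W$. This contradicts (F5). As $H^{q+1}\cdot W=H^d\cdot Z$, the bound on $\mu$ follows.
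\end{proof}

\section{Examples}\label{examples}

Both constants in Theorem \ref{main} are needed. Mumford's example \cite[Example 1.5.2]{Laz} is a line bundle $L$ on a surface which is positive on all curves but not ample. It has $\mu(L,Z)>0$ for every $Z$ of positive dimension. So it is not enough to test the subvarieties with $\mu=0$, and one cannot take $\epsilon=0$ in Theorem \ref{main} or Corollary \ref{psef}.

The next construction is modelled on Totaro's threefold.

\begin{proposition}\label{sharp}
For $1\le q\le n-2$, there is a smooth projective $n$-fold $X$ with an effective divisor $N$ which is not $q$-ample, although $N-\epsilon H$ is $q$-ample on every proper subvariety for some $\epsilon>0$.
\end{proposition}

\begin{proof}
Put $r=n-q\ge2$. Let $Y$ be smooth of dimension $q+1$ and Picard number at least $r$, with an ample divisor $G$. Choose numerically independent divisors $L_1,\dots,L_{r-1}$ with $L_i\cdot G^q=0$, and put $L_r=-L_1-\dots-L_{r-1}$. Let $X=\P(\bigoplus\cO(L_i))$, with tautological class $\xi$ and coordinate hyperplanes $F_i\sim\xi-L_i$. Put $N=\sum F_i\sim r\xi$. The direct image of $\cO(mN)$ on $Y$ has $\cO_Y$ as a summand. So $H^{q+1}(X,K_Y+mN)\ne0$ for all $m\ge0$, and $N$ is not $q$-ample.

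Fix $i$. A convex combination of the $L_j$ with $j\ne i$ is numerically nonzero and has degree $0$, so its negative is not pseudoeffective. By compactness and Serre duality, for each divisor $J$ on $Y$ we have $H^{q+1}(Y,J+\sum_{j\ne i}a_jL_j)=0$ when $a_j\ge0$ and $\sum a_j\gg0$. By (F3), $N$ is $q$-ample on $F_i$.

Choose $\epsilon$ such that $N-\epsilon H$ is $q$-ample on each $F_i$ and relatively ample over $Y$. By the Leray spectral sequence, it is also $q$-ample on the preimage of any prime divisor of $Y$. Any prime divisor $D\subset X$ degenerates, under a general one-parameter subgroup of the torus acting on the fibers, to a divisor whose components are of these two types. The torus acts trivially on the Picard group. So (F2), semicontinuity and (F3) show that $N-\epsilon H$ is $q$-ample on $D$.
\end{proof}

By Corollary \ref{psef}, these examples have $\kappa_\sigma(N)=0$. The class $N-\frac\epsilon2H$ is not pseudoeffective, and it too is uniformly $q$-ample on proper subvarieties without being $q$-ample. So the range in Corollary \ref{psef}(1) cannot be enlarged. Since $n$ is arbitrary, for $q\ge1$ the dimension of the test subvarieties in Theorem \ref{main} cannot be bounded in terms of $q$. For $n=q+2$ we have $\dim\B_-(N)\le q+1$, so Corollary \ref{minus} is sharp.

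A quotient of one of these examples answers \cite[Question 6.2]{Bro}.

\begin{proposition}\label{cover}
There is a smooth projective threefold with an effective divisor $\bar N$ in the interior of the $1$-nef cone, such that $\bar N$ is not $1$-ample and every effective divisor whose class is close to that of $\bar N$ is connected.
\end{proposition}

\begin{proof}
Let $C$ be an elliptic curve, $\iota$ a translation of order $2$, and $J$ the pullback of an ample line bundle on $C/\iota$. Carry out the construction above with $Y=C\times C$, $r=2$ and $L_1=J\boxtimes J^{-1}$. The automorphism $\tau(x,y)=(y,\iota x)$ generates a free action of $\Z/4$, and $\tau^*L_1\cong L_2$. The bundle $L_1$ descends to $Y/\langle\tau^2\rangle$. Let $\mathcal E$ be the direct image of this descent on $Y/\langle\tau\rangle$. Then $\mathcal E$ pulls back to $L_1\oplus L_2$. So $X\to\P(\mathcal E)$ is an \'etale cover with group $\Z/4$, whose generator exchanges $F_1$ and $F_2$.

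Their common image $\bar N$ is a prime divisor with pullback $N$. By (F2) and Proposition \ref{sharp}, it is in the interior of the $1$-nef cone and is not $1$-ample. We have $N|_{F_1}=-2L_1$, so $\bar N$ is covered by numerically equivalent curves on which $\bar N$ is negative. Any effective divisor whose class is close to the ray of $\bar N$ is negative on these curves, and so contains $\bar N$. By (F5), all its other components meet $\bar N$.
\end{proof}

\section{Further Questions}

Our results give no information on a variety $X$ on which $L$ is not pseudoeffective, since $X$ itself then belongs to $\mathcal R$. The examples show that no criterion using only proper subvarieties can cover this case. The only restriction we have found on the exceptions is the lower bound of Proposition \ref{volume}.

We used characteristic $0$ in Sections \ref{operators} and \ref{families} and in the facts (F1)--(F5), whereas Theorem \ref{iitaka} holds in all characteristics.

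\begin{question}
Does Theorem \ref{main} hold in positive characteristic?
\end{question}

Theorem \ref{n-2} replaces cohomological dimension by a topological condition when $q=n-2$. Brown's remarks on the Lefschetz theorem \cite[\S6]{Bro} suggest a form for the general case.

\begin{question}
In Corollary \ref{psef}(2), can the condition $\cd(X\setminus N)\le q$ be expressed in terms of the rational cohomology of the finite covers of $X\setminus N$?
\end{question}

\end{document}
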